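\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand\PP{{\mathbb P}}
\newcommand\FF{{\mathbb F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\Lcal{{\mathcal L}}
\newcommand\Ical{{\mathcal I}}
\newcommand\Rcal{{\mathcal R}}
\newcommand\CT{\operatorname{CT}}
\newcommand\ord{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Calabi-Yau Varieties of Maximal Height]
{Calabi-Yau Varieties of Maximal Height\\ in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Geer and Katsura proved that the height $h$ of an $n$-dimensional
Calabi-Yau variety, if finite, is at most $h^{1,n-1}+1$. We show that this bound
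is attained in every characteristic and for every value of $h^{1,n-1}$, and that
all smaller heights occur as well.
\end{abstract}

\maketitle

\section{Introduction}

A Calabi-Yau variety is a smooth complete variety $X$ of dimension $n\geq 1$
with trivial canonical bundle and with $H^i(X,O_X)=0$ for $0<i<n$. In
characteristic $p>0$ it has a one-dimensional formal group $\Phi_X$, defined by
Artin and Mazur \cite{AM}. Van der Geer and Katsura \cite{GK} proved that the
height $h$ of $\Phi_X$ is either infinite or satisfies
$$
h\leq h^{1,n-1}+1, \qquad h^{1,n-1}=\dim H^{n-1}(X,\Omega^1_X).
$$
Equality holds for supersingular elliptic curves. For K3 surfaces, however, the
bound is $21$ and the largest finite height is $10$, so one may ask whether the
estimate can be improved when $h^{1,n-1}$ is large. Kawakami, Takamatsu and
Yoshikawa \cite{KTY1,KTY2} showed that every positive integer is the height of
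some Calabi-Yau hypersurface in any given characteristic. They also found a
quintic threefold over $\FF_2$ of height $60$, where the bound is $102$.

In this paper we prove that the estimate is the only relation between a finite
height and $h^{1,n-1}$. {\sl For every prime $p$ and all integers $m\geq 0$ and
$1\leq h\leq m+1$ there is a projective Calabi-Yau variety over
$\overline{\FF}_p$ of height $h$ with $h^{1,n-1}=m$} (Theorem~\ref{th:main}).
The examples with $h=m+1\geq 2$ are explicit, and for odd $p$ they are defined
over $\FF_p$. Their deformation spaces coincide with those of their formal
groups. Thus every Lubin-Tate space of positive dimension is the deformation
space of a Calabi-Yau variety. We do not prescribe the dimension $n$, which
grows with $p$ and $m$.

Most of our examples are toric complete intersections of the type studied by
Batyrev and Borisov \cite{BB}. We describe their formal groups by the method of
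Stienstra \cite{St}; see also \cite{Vl,Zh}. The height is then computed by
iterating a semi-linear operator. This is a toric version of the criterion of
\cite{KTY1}, in the form given by Takamatsu and Yoshikawa \cite{TY}. The new
point is to choose the polytopes so that this operator is almost a shift, which
allows us to solve the equations for maximal height. The solution is isolated in
moduli, so its smoothness cannot come from a general choice of coefficients. We
obtain it by varying the number of equations instead. The rigid case $m=0$ is
treated separately.

Throughout, $k=\overline{\FF}_p$, and $W$ is its ring of Witt vectors, with
Frobenius $\sigma$.

\section{A Class of Toric Complete Intersections}

We start from a finite set $B=B_1\sqcup\dots\sqcup B_r$. Each $B_l$ contains a
marked element $o_l$, called an {\sl origin}. The remaining elements of $B$ are
divided into {\sl blocks} $P_1,\ldots,P_m$ of at least two elements. Let $I_i$
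be the set of $l$ such that $P_i$ meets $B_l$, and call $P_i$ {\sl full} if
$I_i=\{1,\ldots,r\}$. Every block is to be of one of two kinds.
\begin{itemize}
\item A {\sl free} block has $p-1$ elements in each $B_l$.
\item An {\sl attached} block $P_i$ comes with an element $u_i$, which is an
origin or lies in an earlier block. It has $2p-1$ elements in the set $B_l$
containing $u_i$, and $p-1$ elements in each other $B_l$ that it meets.
\end{itemize}
Put $d=\sum_i(|P_i|-1)$ and $n=d-r$. We always assume
\begin{equation}\label{eq:size}
n\geq 3,\qquad
\sum_{P_i\ \rm full}|P_i\cap B_l|\geq 2\ \hbox{ for all $l$},\qquad
\sum_{P_i\ \rm full}(|P_i|-1)\geq r+2.
\end{equation}

Let $e_\beta$ be the basis vectors of $\ZZ^B$ and write
$1_P=\sum_{\beta\in P}e_\beta$. For $1\leq i\leq m$ we set
$$
K_0=(p-1)\sum_l e_{o_l},\qquad
K_i=1_{P_i}+(p-1)\sum_{l\notin I_i}e_{o_l},\qquad
R_i=K_i-K_0-pe_{u_i}.
$$
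Here and below, terms involving $u_i$ are omitted for a free block. The vector
$R_i$ equals $1$ on $P_i$, is negative on
$N_i=\{o_l: l\in I_i\}\cup\{u_i\}$, and vanishes elsewhere. Its entries on each
$B_l$ have sum zero.

The lattice $\widetilde\Lambda=\ZZ^B/\sum\ZZ R_i$ is therefore graded by
$\ZZ^r$. Its part $\Lambda$ of degree zero has rank $d$. Let
$C\subset\widetilde\Lambda_{\RR}$ be the cone spanned by $B$. Let
$\Delta_l\subset\Lambda_\RR$ be the convex hull of the $\beta-o_l$ with
$\beta\in B_l$, and put $\Delta=\sum\Delta_l$. The slice of $C$ in degree
$(t_1,\ldots,t_r)$ is a translate of $\sum t_l\Delta_l$. We identify a face of
$C$ with the subset of $B$ that it contains.

\begin{lemma}\label{lm:faces}
{\rm (i)} A subset $\Gamma\subset B$ is a face if and only if, for every $i$,
the inclusions $P_i\subset\Gamma$ and $N_i\subset\Gamma$ are equivalent.

{\rm (ii)} A lattice point of $C$ has a unique representative in $\NN^B$ whose
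support contains no block. The smallest face containing the point is obtained
from this support by adding, for $i=1,\ldots,m$ in turn, the block $P_i$
whenever $N_i$ is already present. This face is $B$ if and only if the support
contains all origins.
\end{lemma}

\begin{proof}
The dual cone $C^\vee$ consists of the functions $\xi\geq0$ on $B$ that kill all
$R_i$. The $i$-th condition expresses $\sum_{\beta\in P_i}\xi(\beta)$ as a
positive combination of the values on $N_i$. This gives the necessity in (i).
For the sufficiency, define $\xi$ first on the origins and then block by block.

Subtracting multiples of $R_m,\ldots,R_1$ in this order brings any vector of
$\RR^B$ into a form with minimum zero on each block. This form is unique in its
class. It is integral if the vector was integral, and non-negative if the vector
was non-negative. This proves the first claim of (ii), and the others follow
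from (i).
\end{proof}

In particular the lattice points of $\Delta_l$ correspond bijectively to $B_l$,
and $0$ is the only interior lattice point of $\Delta$.

\begin{proposition}\label{prop:ambient}
There is a smooth projective toric variety $\PP$ with character lattice
$\Lambda$ whose boundary is a sum $D=E_1+\dots+E_r$ of nef invariant divisors
with polytopes $\Delta_1,\ldots,\Delta_r$.
\end{proposition}

\begin{proof}
A Nakajima polytope is one obtained from a point by repeatedly replacing $Q$
with $\{(x,y):x\in Q,\ 0\leq y\leq a(x)\}$, where $a$ is an integral affine
function, non-negative on $Q$. Dais, Haase and Ziegler proved that such a
polytope has a regular unimodular triangulation \cite[\S5]{DHZ}.

The cone $C^\vee$ is spanned by the polytope
$\nabla=\{\xi\in C^\vee:\sum_l\xi(o_l)=1\}$. As coordinates on $\nabla$ take the
values at all origins but one, followed by the values at all elements but one of
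$P_1,\ldots,P_m$. In each of these groups the sum of all values is a
non-negative integral affine function of the earlier groups. Hence $\nabla$ is a
Nakajima polytope, and we choose a triangulation as above.

We now project as in \cite{BR}. Every $\rho\in\Lambda^\vee_\RR$ has a unique
extension $\xi\in C^\vee$ with minimum zero on each $B_l$. It is given by
$\xi(o_l)=-\min_{\Delta_l}\rho$, and it is integral if $\rho$ is. This
identifies the normal fan of $\Delta$, with its lattice points, with a union of
faces of $C^\vee$. The triangulation thus gives a smooth projective refinement
of the normal fan. Each primitive ray generator satisfies $\sum_l\xi(o_l)=1$,
which says that $\sum E_l=D$.
\end{proof}

For coefficients $a_\beta\in k$ we put
$$
M_\beta=a_\beta x^{\beta-o_l}\quad(\beta\in B_l),\qquad
f_l=\sum_{\beta\in B_l}M_\beta,\qquad f=f_1\cdots f_r.
$$
Then $f_l$ is a section of $L_l=O(E_l)$. For $I\subset\{1,\ldots,r\}$ let
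$X_I\subset\PP$ be the zero scheme of the $f_l$ with $l\in I$. Let $X$ be the
zero scheme of all of them.

\begin{definition}
The coefficients are {\sl admissible} if
\begin{itemize}
\item[(a)] each $X_I$ is smooth of codimension $|I|$, and no component of $X$
lies in $D$;
\item[(b)] no non-zero invariant vector field $\theta\in\Lambda^\vee\otimes k$
satisfies $\theta f_l\in kf_l$ for all $l$.
\end{itemize}
They are {\sl normalized} if all $a_\beta\neq0$ and all $a_{o_l}=1$.
\end{definition}

Admissibility is an open condition. For normalized coefficients we put $z_0=1$
and $z_i=a^{R_i}=M^{R_i}$, in multi-index notation. Any
$z_1,\ldots,z_m\in k^*$ arise from normalized coefficients in the field that
they generate. The next criterion is a form of the Horn-Kapranov parametrization
of the discriminant \cite{Ka}.

\begin{lemma}\label{lm:horn}
Suppose the coefficients are normalized but not admissible. Then there is a
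non-zero $y\in k^m$ such that the support $\Gamma$ of $\mu=\sum y_iR_i$ is a
face and
\begin{equation}\label{eq:horn}
y_i^{|P_i|}=z_i\,\mu_{u_i}^p\prod_{l\in I_i}t_l^{p-1}
\qquad\hbox{whenever } y_i\neq0.
\end{equation}
Here $\mu_\beta=y_i$ for $\beta\in P_i$, and
$t_l=\mu_{o_l}=\sum_{i:\,l\in I_i}y_i$. If $y_i\neq0$ for a full block, then
$\Gamma=B$. We may rescale $y$ freely.
\end{lemma}

\begin{proof}
Condition (b) holds, because $f_l$ has a non-zero constant term and the
exponents generate $\Lambda$. So some $X_I$ fails to be cut out transversally on
some torus orbit. On this orbit the equations reduce to the sums $f_l'$ of the
$M_\beta$ with $\beta\in B_l\cap\Gamma'$, for a face $\Gamma'$. After shrinking
$I$ we find a point $x$ of the torus with $f'_l(x)=0$ for $l\in I$, and a
relation $\sum_{l\in I}c_l\,df'_l(x)=0$ with all $c_l\neq0$.

Let $\Gamma$ be the face $\Gamma'\cap\bigcup_{l\in I}B_l$. Put
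$\mu_\beta=c_lM_\beta(x)$ for $\beta\in\Gamma\cap B_l$, and $\mu_\beta=0$
outside $\Gamma$. Our conditions say that $\mu$ maps to zero in
$\widetilde\Lambda\otimes k$, so $\mu=\sum y_iR_i$. If $y_i\neq0$ then $\Gamma$
contains $P_i$, hence $N_i$, and we get $\mu^{R_i}=M^{R_i}=z_i$. This is
\eqref{eq:horn}, which is homogeneous in $y$. A face containing a full block
contains all origins and therefore equals $B$.
\end{proof}

\section{Cohomology Groups of the Complete Intersections}

Let $L$ be a nef line bundle with polytope $\Theta$ on a smooth projective toric
variety. Then $L^{-1}$ has cohomology only in degree $\dim\Theta$, and the
dimension there is the number of lattice points in the relative interior of
$\Theta$; see \cite{BB} or \cite[Theorem 9.2.7]{CLS}. The proof is combinatorial
and valid over any field.

\begin{proposition}\label{prop:hodge}
For admissible coefficients, $X$ is a Calabi-Yau variety of dimension $n$ with
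$h^{1,n-1}=m$. If $I\neq\{1,\ldots,r\}$, then $H^j(X_I,O_{X_I})=0$ for $j>0$.
\end{proposition}

\begin{proof}
Let $J$ be a non-empty proper subset of $\{1,\ldots,r\}$ and let
$t_l\in\{1,2\}$. Then $\sum_{l\in J}t_l\Delta_l$ has no lattice point in its
relative interior. Indeed, such a point would have smallest face
$\bigcup_{l\in J}B_l$. No full block is added in Lemma~\ref{lm:faces}(ii), so by
\eqref{eq:size} the support would have at least three elements in $B_l$ for
$l\in J$. This contradicts $t_l\leq2$.

The Koszul complex now gives the assertion on $X_I$, and with adjunction it
shows that $X$ is a Calabi-Yau variety. Twisted by $L_l^{-1}$ it gives
$$
H^n(X,L_l^{-1})=\operatorname{Ker}\bigl[f_l:
H^d(\PP,\omega_\PP\otimes L_l^{-1})\to H^d(\PP,\omega_\PP)\bigr].
$$
By duality $H^0(X,L_l)=H^0(\PP,L_l)/kf_l$, which has dimension $|B_l|-1$.

Let $D'$ be a component of $D$ meeting $X$. We claim that $H^j(O_{X\cap D'})=0$
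for $j\geq n-2$. The polytope $\Theta_l$ of $L_l|_{D'}$ is spanned by
$\Gamma\cap B_l$ for a face $\Gamma\neq B$. Since $X\cap D'$ has codimension $r$
in $D'$, no $\Theta_l$ is a point. Suppose that $I\neq\emptyset$ and that
$\Theta_I=\sum_{l\in I}\Theta_l$ has a lattice point in its relative interior.
Its support has one element in each $B_l$ with $l\in I$, whereas its smallest
face has at least two. So each such $B_l$ meets an added block, which forces the
support to be $\{o_l:l\in I\}$. As $\Gamma\neq B$, no full block is added, and
\eqref{eq:size} gives $\dim\Theta_I\leq d-r-2$. The corresponding term of the
Koszul complex on $D'$ contributes in degree $\dim\Theta_I-|I|\leq n-3$. The
term $I=\emptyset$ contributes in degree $0$. This proves the claim.

The residue sequence
$0\to\Omega^1_\PP\to\Lambda\otimes O_\PP\to\bigoplus O_{D'}\to0$ remains exact
on $X$. Hence $H^{n-1}(\Omega^1_\PP|_X)=0$ and
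$H^n(\Omega^1_\PP|_X)=\Lambda\otimes H^n(O_X)$. By the conormal sequence,
$H^{n-1}(X,\Omega_X^1)$ is dual to the cokernel of
$$
\Lambda^\vee\otimes k\longrightarrow\bigoplus_l H^0(X,L_l),\qquad
\theta\mapsto(\theta f_l)_l.
$$
This map is injective by (b), so $h^{1,n-1}=|B|-r-d=m$.
\end{proof}

\section{The Height of a Toric Complete Intersection}

We write $\CT$ for the constant term of a Laurent polynomial. Given admissible
coefficients, let $\Rcal$ be the completed local ring of $W[a_\beta:\beta\in B]$
at the corresponding point. The universal $f_l$ define a deformation of $X$ over
$\Rcal$. The following result and its proof are adapted from Stienstra
\cite{St}.

\begin{proposition}\label{prop:log}
The Artin-Mazur formal group of this deformation has a coordinate $\tau$ with
logarithm $\sum_{j\geq1}\CT(f^{j-1})\tau^j/j$.
\end{proposition}

\begin{proof}
Let $\Ical=f\cdot O(-D)$ be the ideal of the union of the $X_{\{l\}}$. We have
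an exact sequence of $\Rcal$-flat sheaves
$$
0\to\Ical\to O_\PP\to\bigoplus_{|I|=1}O_{X_I}\to\bigoplus_{|I|=2}O_{X_I}
\to\dots\to O_X\to0.
$$
Let $A$ be a nilpotent $\Rcal$-algebra. Filtering $A$ by its powers, we see that
the associated sequence of multiplicative groups $1+A\otimes(-)$ is exact. By
Proposition~\ref{prop:hodge} its intermediate terms have no higher cohomology.
So the value of the formal group on $A$ is $H^d(\PP,1+A\otimes\Ical)$.

The only cohomology group of $O(-D)$ is $H^d$, which is free of rank one and of
weight zero for the torus. For the standard affine cover it is generated by a
cocycle $c$ with integer values, which are non-zero only on intersections equal
to the torus. For a Laurent polynomial $g$, the class of $gc$ is $\CT(g)[c]$.
The map $\tau\mapsto(1-\tau f)^{-c}$ from $A$ to $H^d(1+A\otimes\Ical)$ is
bijective if $A^2=0$, and hence in general. Taking logarithms gives the formula.
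\end{proof}

The associated $p$-typical logarithm is $\sum\gamma_i\tau^{p^i}$ with
$\gamma_i=p^{-i}\CT(f^{p^i-1})$. Hazewinkel's parameters $v_i\in\Rcal$ are
defined by
\begin{equation}\label{eq:haz}
p\gamma_i=v_i+\sum_{0<j<i}\gamma_jv_{i-j}^{p^j},
\end{equation}
and the height is the least $i$ for which $v_i$ is a unit \cite{Ha}. The $v_i$
are polynomials in the $a_\beta$ with $p$-integral rational coefficients. We now
specialize the $a_\beta$ to their Teichm\"uller lifts. By \eqref{eq:haz} the
height is the least $i$ with $\gamma_i\notin W$.

On Laurent polynomials over $W$ define
$$
\varphi\Bigl(\sum c_wx^w\Bigr)=\sum\sigma(c_w)x^{pw},\qquad
\psi\Bigl(\sum c_wx^w\Bigr)=\sum\sigma^{-1}(c_{pw})x^w,
$$
and put $\delta=(f^p-\varphi f)/p$. Let $V_a$ be the module of Laurent
polynomials supported in $(a-1)\Delta$. The polytope $\Delta$ is defined by
inequalities $\rho\geq-1$ with $\rho$ integral, so $\psi(V_{pa})\subset V_a$.
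For $g\in V_2$ we set
$$
Tg=\psi(gf^{p-2}\delta)\in V_2,\qquad
\lambda_j(g)=p^{1-j}\CT(gf^{p^j-2}),\qquad \lambda=\lambda_1.
$$
With $\delta_l=(f_l^p-\varphi f_l)/p$ we have
$\delta\equiv\sum_l\delta_l\,(f/f_l)^p$ modulo $p$, and hence
\begin{equation}\label{eq:T}
Tg\equiv\sum_l (f/f_l)\,\psi(gf^{p-2}\delta_l)\pmod p.
\end{equation}
Here $\psi(gf^{p-2}\delta_l)$ is supported in $\Delta_l$. Indeed, if
$pw\in(p-1)\Delta+p\Delta_l$, then $\rho(w)>\min_{\Delta_l}\rho-1$ for every ray
generator $\rho$ of $\PP$.

\begin{lemma}\label{lm:rec}
Suppose $\gamma_1,\ldots,\gamma_{i-1}\in W$. Then $\lambda_1,\ldots,\lambda_i$
take values in $W$. If $2\leq j\leq i$ and $\lambda(g)\equiv0$, then
$\lambda_j(g)\equiv-\lambda_{j-1}(Tg)^p\pmod p$.
\end{lemma}

\begin{proof}
For $1\leq a\leq p^j$ and $g\in V_a$ put $[g]_{j,a}=\CT(gf^{p^j-a})$. Let
$a'=\lceil a/p\rceil$. Expanding $(\varphi f+p\delta)^{p^{j-1}-a'}$ gives
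\begin{equation}\label{eq:exp}
[g]_{j,a}=\sum_{s\geq0}\binom{p^{j-1}-a'}{s}p^s\,
\sigma\bigl[\psi(gf^{pa'-a}\delta^s)\bigr]_{j-1,a'+s}.
\end{equation}
We claim that $\ord_p[g]_{j,a}\geq j-\lceil\log_pa\rceil$ for $j\leq i$ and
$(j,a)\neq(i,1)$. For $a=1$ this is the hypothesis. For $a\geq2$ it follows from
\eqref{eq:exp} by induction on $j$, since
$\lceil\log_p(a'+s)\rceil\leq\lceil\log_pa\rceil-1+s$. The case $a=2$ gives the
first assertion.

Now take $a=2$ and $\lambda(g)\equiv0$. The $s$-th term of \eqref{eq:exp} has
order at least $j-1+s-\lceil\log_p(s+1)\rceil$. This is at least $j$ unless
$s\leq1$ or $s=p=2$. For $s=0$ we gain a factor $p$, because $\psi(gf^{p-2})$ is
the constant $\sigma^{-1}\lambda(g)$. For $s=p=2$ we gain one too, because
$\psi(g\delta^2)\equiv\delta\,\psi(g)\pmod 2$. The term $s=1$ gives the
congruence.
\end{proof}

From now on $T$ and the $\lambda_j$ are considered on $V_2/pV_2$. For
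hypersurfaces in projective space the next criterion is due to
\cite[Theorem C]{KTY1}; see also \cite{TY}.

\begin{proposition}\label{prop:height}
Let $g_0=f$ and choose $g_{j+1}\in Tg_j+kf$ for $j\geq0$. Then the height of $X$
is the least $i$ with $\lambda(g_{i-1})\neq0$.
\end{proposition}

\begin{proof}
Suppose inductively that $\gamma_j\in W$ and $\lambda(g_{j-1})=0$ for
$1\leq j<i$. Then $\lambda_j(f)=p\gamma_j$ vanishes modulo $p$ for $j<i$, and
Lemma~\ref{lm:rec} gives
\begin{equation}\label{eq:tri}
\lambda_j(g_a)=\pm\lambda(g_{a+j-1})^{p^{j-1}}\qquad(a+j\leq i).
\end{equation}
Taking $a=0$ and $j=i$, we see that $\gamma_i\in W$ if and only if
$\lambda(g_{i-1})=0$.
\end{proof}

\begin{proposition}\label{prop:def}
Suppose $X$ has height $m+1$. Then each of the heights $1,\ldots,m$ occurs for
other admissible coefficients. Moreover, the natural map from the deformation
ring of $\Phi_X$ to the miniversal deformation ring of $X$ over $W$ is an
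isomorphism.
\end{proposition}

\begin{proof}
Let $\partial=\partial/\partial a_\beta$ and $j\leq m$. At the Teichm\"uller
point we have $p\,\partial\gamma_j=(p^j-1)\lambda_j(\partial f)\in W$, and also
$\gamma_j\in W$ and $v_j\in pW$. Differentiating \eqref{eq:haz} therefore gives
$\partial v_j\equiv-\lambda_j(\partial f)\pmod p$. By \eqref{eq:T} the span of
the $\partial f/\partial a_\beta$ contains $Tf,\ldots,T^mf$. By \eqref{eq:tri}
the forms $\lambda_1,\ldots,\lambda_m$ are independent on this span. So
$dv_1,\ldots,dv_m$ are independent at our point. For $h\leq m$ the locus
$v_1=\dots=v_{h-1}=0\neq v_h$ thus meets the admissible open set.

By \cite{LT} the deformation ring of $\Phi_X$ is $W[[s_1,\ldots,s_m]]$, and its
maximal ideal generates $(p,v_1,\ldots,v_m)$ in $\Rcal$. Hence
$W[[s]]\to\Rcal$ is injective, and it is injective on relative cotangent spaces.
It factors through the miniversal ring of $X$, whose relative cotangent space
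has dimension $h^1(\Theta_X)=h^{1,n-1}=m$. So the map to that ring is both
injective and surjective.
\end{proof}

It remains to make $T$ explicit. For $c\in k^B$ put
$$
g_c=\sum_l\,(f/f_l)\sum_{\beta\in B_l}c_\beta M_\beta,\qquad
b_i=b_i(c)=-\langle c,K_i\rangle\quad(0\leq i\leq m).
$$
For $c=1_{B_1}$ we get $g_c=f$ and $b_0=\dots=b_m=1$. We shall need the
condition
\begin{equation}\label{eq:star}
K_0+pe_\alpha+\sum n_iR_i\geq0\ \hbox{ with }\alpha\in B,\ n_i\in\NN
\quad\Longrightarrow\quad\sum n_i\leq1.
\end{equation}
It holds if every $I_i$ contains $1$ and $2$. Indeed, one of $o_1,o_2$ differs
from $\alpha$, and the entry there is at most $(p-1)(1-\sum n_i)$.

\begin{lemma}\label{lm:T}
Assume \eqref{eq:star} and let the coefficients be normalized. If $p$ is odd,
assume that $r$ is even and that all blocks are full. Put $\epsilon=1$ for $p=2$
and $\epsilon=0$ otherwise. Then
$$
\lambda(g_c)=b_0+\sum_{P_i\ \rm free}z_ib_i.
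$$
If $\lambda(f)=\lambda(g_c)=0$, then $Tg_c=g_{c'}$ for a vector $c'$ with
$b_j(c')^p=\langle w,K_j\rangle$, where
$$
w=\epsilon\, b_0\sum_l e_{o_l}+\sum_{P_i\ \rm free}z_ib_i\,1_{P_i}
+\sum_{P_i\ \rm attached}z_ib_i\,e_{u_i}.
$$
\end{lemma}

\begin{proof}
We expand in the monomials $M^K$, $K\in\NN^B$. A monomial of
$g_cf^{p-2}\delta_l$ which survives $\psi$ has
$K=K_0+pe_\alpha+\sum n_iR_i$ with $\alpha\in B_l$ and $n_i\in\ZZ$. Looking at
an element of $P_i$ other than $\alpha$, we get $n_i\geq0$ by descending
induction on $i$. Let $F$ consist of $0$ and the indices of the free blocks. By
\eqref{eq:star}, either $K=K_i+pe_\alpha$ with $i\in F$, or $K=K_i$ with $P_i$
attached and $\alpha=u_i$. In both cases $M^K=z_iM_\alpha^p$. In the same way
the constant monomials of $g_cf^{p-2}$ are the $M^{K_i}=z_i$ with $i\in F$.

Let $\nu(K)$ be the product of the $r$ multinomial coefficients of $K$. For
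$i\in F$ we have $\nu(K_i)\equiv1\pmod p$, and the coefficient of $M^{K_i}$ in
$g_cf^{p-2}$ is $\langle c,K_i\rangle\nu(K_i)/(p-1)=b_i$. This gives $\lambda$.

For $\beta\in B_{l'}$ the coefficient of $M^K$ in $M_\beta f^{p-1}f_l^p/f_{l'}$
is $K_\beta\nu(K)/(2p-1)$ if $l'=l$, and $K_\beta\nu(K)/(p-1)$ otherwise. If
$P_i$ is attached, all entries of $K_i$ are less than $p$, and
$\nu(K_i)\equiv-p\pmod{p^2}$. So $M^{K_i}$ has coefficient $-b_i$ in
$g_cf^{p-2}\delta_l$.

Now let $K=S+pe_\alpha$ with $S=K_i$ and $i\in F$. Put
$\eta(s)=\sum_{s<j<p}1/j$. Then
$\nu(K)\equiv\nu(S)(1+p\,\eta(S_\alpha))\pmod{p^2}$. We subtract the
contribution $S_\beta\nu(S)/(p-1)$ of $\varphi f_l$ and divide by $p$. The
coefficient of $M^K$ in $g_cf^{p-2}\delta_l$ comes out as
$$
b_i\,\eta(S_\alpha)-c_\alpha-\sum_{\beta\in B_l}c_\beta S_\beta .
$$
Multiply by $z_i$ and sum over $i\in F$. The second terms give
$-\lambda(f)c_\alpha=0$. The third terms give a number $\kappa_l$ independent of
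$\alpha\in B_l$, with $\sum_l\kappa_l=\lambda(g_c)=0$. They contribute
$\sum_l\kappa_l^{1/p}f=0$ to \eqref{eq:T}. In the first terms we may replace
$\eta$ by $\eta-\eta(0)$, again because $\lambda(g_c)=0$. Finally
$\eta(1)-\eta(0)=-1$ and $\eta(p-1)-\eta(0)=-\epsilon$ in $k$. So we can take
$c'_\beta=-w_\beta^{1/p}$.
\end{proof}

\section{Calabi-Yau Varieties of Maximal Height}

\begin{theorem}\label{th:max}
Let $m\geq1$ and $(p,m)\neq(2,1)$. There are data with $m$ blocks and admissible
coefficients for which $X$ has height $m+1$. For odd $p$ the coefficients can be
taken in $\FF_p$.
\end{theorem}

We divide the proof into four cases. In each of them \eqref{eq:size} is
immediate from the sizes of the blocks. We write $b_i'$ for the coordinates of
$g_{j+1}$ when those of $g_j$ are $b_i$.

\begin{proof}[Proof for odd $p$]
Put $a=\ord_2(p^2-1)$ and take $r=2^s>4^ap$. Let all blocks be full, with $P_1$
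free and the others attached, where $u_2=o_1$ and $u_{i+1}\in P_i\cap B_1$ for
$i\geq2$. Choose
$$
z_1=-1,\qquad z_2=-r,\qquad z_3=\dots=z_m=r.
$$
By Lemma~\ref{lm:T} we have $\lambda=b_0-b_1$, and on its kernel $T$ is given by
$$
(b_0')^p=rb_2,\qquad (b_1')^p=rb_1,\qquad (b_i')^p=rb_{i+1}\quad(2\leq i\leq m),
$$
with $b_{m+1}=0$. For $j<m$ the coordinates of $T^jf$ are therefore
$r^j(1,\ldots,1,0,\ldots,0)$ with $j$ zeros. Those of $T^mf$ are
$r^m(0,1,0,\ldots,0)$. By Proposition~\ref{prop:height} the height is $m+1$,
provided that the coefficients are admissible.

Suppose they are not. In Lemma~\ref{lm:horn} we have $\Gamma=B$, and we scale
$y$ so that $t_l=\sum y_i=1$. With $e=r(p-1)+p$ the equations are
$$
y_1^{r(p-1)}=-1,\qquad y_2^e=-r,\qquad y_{i+1}^e=ry_i^p\quad(i\geq2).
$$
As $e$ is prime to $p(p-1)$, the elements $y_2,\ldots,y_m$ lie in the field
$\FF_{p^u}$ generated by the $e^m$-th roots of unity. So does
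$y_1=1-\sum_{i\geq2}y_i$. The order of $y_1$ is divisible by $2^s$, whence
$s\leq\ord_2(p^u-1)\leq a+\ord_2u$. Since $e$ is odd, some prime $\ell$ dividing
$e$ must satisfy $\ell\equiv1\pmod{2^{s-a}}$. Then
$$
e/\ell\equiv p\pmod{2^{s-a}},\qquad e/\ell<2^ap<2^{s-a}.
$$
Thus $e/\ell=p$, which is impossible because $p$ does not divide $e$.
\end{proof}

\begin{proof}[Proof for $p=2$ and $m\geq4$]
Let $r'\geq 2$ be even and $r>r'$ odd; they will be chosen after the $z_i$. Let
$P_1$ and $P_2$ be free. For $i\geq3$ let $P_i$ be attached, with
$I_i=\{1,\ldots,r'\}$, $u_3=o_1$ and $u_{i+1}\in P_i\cap B_1$. Then
$\lambda=b_0+z_1b_1+z_2b_2$. We impose $z_1+z_2=1$ and put
$g_{j+1}=Tg_j+b_0^{1/2}f$. As long as $\lambda(g_j)=0$, Lemma~\ref{lm:T} gives
\begin{gather*}
(b_0')^2=z_3b_3,\qquad (b_1')^2=z_2b_2,\qquad (b_2')^2=z_1b_1,\\
(b_i')^2=z_{i+1}b_{i+1}\quad(3\leq i<m),\qquad b'_m=0.
\end{gather*}
The coordinates $b_1,b_2$ are thus non-zero and depend only on $z_1,z_2$. Let
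$\zeta_j$ be the value of $z_1b_1/z_2b_2$ at $g_j$, and put $\zeta=z_1/z_2$.
Then $\zeta_{j+1}^2=\zeta^2/\zeta_j$, so
$$
\zeta_j^{2^j}=\zeta^{\varepsilon_j},\qquad
\varepsilon_j=\bigl(2^{j+1}+(-1)^j\bigr)/3=1,1,3,5,11,\ldots.
$$
Choose $\zeta$ of order $\varepsilon_{m-1}$. This determines $z_1$ and $z_2$.
Among $\zeta_0,\ldots,\zeta_m$ only $\zeta_{m-1}$ equals $1$.

At $g_j$ we have $\lambda=b_0+z_2b_2(1+\zeta_j)$. For $1\leq j\leq m-2$ the
coordinate $b_0$ equals $z_3^{1/2}z_4^{1/4}\cdots z_{j+2}^{1/2^j}$. So we can
choose non-zero $z_3,\ldots,z_m$ successively with $\lambda(g_j)=0$ for these
$j$. For $j=m-1$ and $j=m$ we have $b_0=0$. Hence $\lambda(g_{m-1})=0$ and
$\lambda(g_m)\neq0$, as required. The $z_i$ do not depend on $r$ and $r'$. We
also have $z_3=z_1z_2\neq1$, since $\zeta^3\neq1$.

Let $\FF_q$ contain all $z_i$ and put $r'=2q-4$. The system
\begin{equation}\label{eq:chain}
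y_3^{q-1}=z_3^{1/2},\qquad y_{i+1}^{q-1}=z_{i+1}^{1/2}\,y_i\quad(3\leq i<m)
\end{equation}
has finitely many solutions. We claim that $t=1+y_3+\dots+y_m$ is non-zero for
each of them. Let $\ell$ be a prime dividing the order of $z_3$. The orders of
the $y_i$ divide a power of $q-1$. Their $\ell$-parts exceed that of $q-1$ and
increase strictly with $i$. Since $q-1$ is odd, the $\ell$-parts of the degrees
$[\FF_q(y_i):\FF_q]$ increase strictly as well. So $y_m$ does not lie in
$\FF_q(y_{m-1})$. That field contains $y_3,\ldots,y_{m-1}$, and the claim
follows.

Choose a field $\FF_Q\supset\FF_q$ containing all these $t$, with $Q>r'+1$, and
put $r=Q-1$. Suppose the coefficients are not admissible. The face $\Gamma$ of
Lemma~\ref{lm:horn} contains a block. Hence it contains $o_1,\ldots,o_{r'}$, and
therefore $P_3,\ldots,P_m$. Scale $y$ so that $t_1=\dots=t_{r'}=1$. Then
\eqref{eq:horn} gives \eqref{eq:chain}, and $y_1+y_2=t\neq0$. So $\Gamma=B$ and
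$y_i^r=z_it^{r-r'}$ for $i=1,2$. Put $x=y_1/t$ and $A_i=z_it^{-r'}\in\FF_Q$.
We get
$$
x^{Q-1}=A_1,\qquad(1+x)^{Q-1}=A_2,\qquad A_1\neq A_2.
$$
It follows that $1+A_1x=A_2(1+x)$, so $x\in\FF_Q$. But then $A_1=A_2=1$, a
contradiction.
\end{proof}

\begin{proof}[Proof for $p=2$ and $m=3$]
Take $r=2$ and $z_1=z_2=z_3=1$. Let $P_1$ be free, and let $P_2$ be full and
attached with $u_2=o_2$. Let $P_3$ be attached with $I_3=\{1\}$ and
$u_3\in P_1\cap B_1$. Then $n=4$. For $\alpha\neq o_1$, condition
\eqref{eq:star} follows from the entry at $o_1$. For $\alpha=o_1$ it follows
from the entries $1-n_1-3n_2$ at $o_2$ and $n_1-2n_3$ at $u_3$.

We have $\lambda=b_0+b_1$, and the squares of $b'_0,\ldots,b'_3$ are
$b_2,\ b_3,\ 0,\ b_0+b_2$. The coordinates of $f,Tf,T^2f,T^3f$ are
$$
(1,1,1,1),\quad(1,1,0,0),\quad(0,0,0,1),\quad(0,1,0,0),
$$
so the height is $4$ if the coefficients are admissible.

Suppose they are not. If $y_3\neq0$ then $u_3\in\Gamma$, so $y_1\neq0$. Hence
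$\Gamma=B$ in all cases. Scale so that $t_2=y_1+y_2=1$; then $t_1=1+y_3$. The
equations are $y_1^2=t_1$, $y_2^4=t_1$ and $y_3^3=t_1^2$. The first two give
$y_1=y_2^2$, so $y_2$ is a primitive cube root of unity $\omega$. Then
$t_1=\omega$ and $y_3=\omega^2$, and the third equation fails.
\end{proof}

\begin{proof}[Proof for $p=2$ and $m=2$]
Take $r=1$ and two attached blocks, $P_1=\{\beta_1,\beta_2,u\}$ with $u_1=o_1$
and $P_2=\{\beta_3,\beta_4,\beta_5\}$ with $u_2=u$. Then $n=3$. Give the
$\beta_j$ coefficient $1$, and give $o_1$ and $u$ coefficient $0$. The exponents
$w_j=\beta_j-o_1$ generate $\Lambda$, with the single relation
$2w_1+2w_2+w_3+w_4+w_5=0$. Hence $\gamma_1=\gamma_2=0$ and
$\gamma_3=1260/8\notin W$, which gives height $3$.

We check admissibility directly. If $\theta f=cf$, the relation gives $7c=0$ and
then $\theta=0$. So (b) holds. No non-zero combination $y_1R_1+y_2R_2$ over $k$
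vanishes at both $o_1$ and $u$. As in Lemma~\ref{lm:horn}, it follows that $f$
vanishes transversally on every orbit on which it is not identically zero.

Consider one of the remaining orbits, of codimension $a\leq4$. Its face is
$\{u\}$, so the generators $\xi$ of its cone satisfy
$$
\xi(\beta_1)+\xi(\beta_2)=3,\qquad\xi(\beta_3)+\xi(\beta_4)+\xi(\beta_5)=1.
$$
Up to units, the five sections $M_{\beta_j}$ are non-constant monomials in the
$a$ normal coordinates, with exponents $\xi(\beta_j)$. The last three involve
disjoint variables and have total degree $a$. So $a\geq3$, and two of them are
linear. The first two have total degree $3a$, so at most one of them is linear.
Hence $df\neq0$ along the orbit. Since $a\geq3$, no boundary divisor lies in
$X$. This proves (a) and completes the proof of Theorem~\ref{th:max}.
\end{proof}

\begin{corollary}
For every prime $p$ and every $h\geq2$ there is a Calabi-Yau variety $X$ over
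$k$ of height $h$ whose miniversal deformation space over $W$ maps
isomorphically to the Lubin-Tate space of $\Phi_X$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:max} with Proposition~\ref{prop:def}. For $p=h=2$ apply
the Serre-Tate theorem to a supersingular elliptic curve.
\end{proof}

\section{Rigid Calabi-Yau Varieties}

A Calabi-Yau variety is called rigid if $h^{1,n-1}=0$.

\begin{proposition}\label{prop:rigid}
For every $p$ there is a rigid projective Calabi-Yau variety over $k$ of height
$1$ and of dimension at least $3$.
\end{proposition}

For odd $p$ we use cyclic covers of degree $p-1$, treated as the double covers
in \cite{CvS}. The branch divisor for $p=3$ comes from one of Brown's
configurations on $\overline M_{0,6}$ \cite{Br}. For $p=2$ we use the threefold
of Roan and Yau \cite{RY}.

\begin{lemma}\label{lm:cover}
Let $p$ be odd and let $Y$ be a smooth projective variety of dimension $n\geq3$
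with $\omega_Y=\Lcal^{2-p}$. Let $s$ be a section of $\Lcal^{p-1}$ whose divisor
$S\neq 0$ has simple normal crossings and rational strata. Then the cover
$u^{p-1}=s$ has a projective resolution $\pi:X\to Y$ with trivial canonical
bundle, such that $R\pi_*O_X=\bigoplus_{j=0}^{p-2}\Lcal^{-j}$ and
$$
H^{n-1}(X,\Omega^1_X)\subset\bigoplus_{j=0}^{p-2}
H^{n-1}(Y,\Omega^1_Y(\log S)\otimes\Lcal^{-j}).
$$
\end{lemma}

\begin{proof}
The cover has trivial dualizing sheaf. It is toroidal, with local equations
$u^{p-1}=x_1\cdots x_a$. Its cones lie over the $(p-1)$-fold dilations of
standard simplices. After ordering the components of $S$, these have compatible
regular unimodular triangulations \cite[Chapter III]{KKMS}. We obtain a
projective crepant resolution, and the formula for $R\pi_*O_X$ holds because
toric singularities are rational.

Let $E$ be the reduced inverse image of $S$. Then
$\Omega^1_X(\log E)=\pi^*\Omega^1_Y(\log S)$. Each component $E'$ of $E$ is
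birational to the product of a stratum and a torus. So it is rational, and
$H^{n-2}(O_{E'})=0$ by the birational invariance of these groups \cite{CR}. The
residue sequence gives the inclusion.
\end{proof}

Frobenius on $H^n(X,O_X)$ is dual to the Cartier operator $C$ on $n$-forms. In
local coordinates on $Y$ the volume form of $X$ is $\Omega/u^{p-2}$, and $C$
sends it to $C(s^{p-2}\Omega)/u^{p-2}$. So $X$ has height $1$ if
$C(s^{p-2}\Omega)\neq0$.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
First let $p\geq5$. Put $a=p-3$, $Y=\PP^a\times\PP^a$ and $\Lcal=O(1,1)$. Let
$s$ be the product of the forms $s_0=x_0\cdots x_a(x_0+\dots+x_a)$ on the two
factors. On $\PP^a$ the sheaf of forms with logarithmic poles along $s_0$ is
$\Theta_{\PP^a}(-1)$. It has no higher cohomology, and its twist by $O(-a-1)$
has no cohomology at all. The sheaves $O(-j)$ with $1\leq j\leq a$ have no
cohomology either. By Lemma~\ref{lm:cover} and the K\"unneth formula, $X$ is a
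rigid Calabi-Yau variety. The coefficient of $(x_0\cdots x_a)^{p-1}$ in
$s_0^{p-2}$ is $(p-2)!\neq0$, so the height is $1$.

Next let $p=3$. View $\PP^3$ as the space of vectors $(w_1,\ldots,w_5)$ modulo
translation and scaling. Blow up the five points where four coordinates agree,
and then the ten lines where three agree. The result is $Y=\overline M_{0,6}$.
Let $s_0$ be the product of the eight forms $w_j-w_i$ with $i<j$ and
$(i,j)\neq(1,3),(2,5)$. It has multiplicity $4$ or $5$ at the points and $2$ or
$3$ along the lines. Hence it defines a section $s$ of $\omega_Y^{-2}$ whose
divisor $S$ is a reduced part of the boundary of $\overline M_{0,6}$. So
Lemma~\ref{lm:cover} applies and gives a Calabi-Yau threefold.

We have $H^2(\Omega^1_Y(\log S))=0$, since $H^2(\Omega^1_Y)=0$ and the
components of $S$ are rational. The other summand in the lemma is dual to
$H^1(\Theta_Y(-\log S))$. Now $H^1(\Theta_Y)=0$, because the five points form a
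projective frame and the proper transforms of the lines have normal bundle
$O(-1)^2$. Every boundary divisor is carried to an exceptional divisor by a
permutation of the six marked points, so its normal bundle has no sections. Thus
$H^1(\Theta_Y(-\log S))=0$ and $X$ is rigid. With $w=(0,a,b,c,d)$ we have
$$
s_0=acd\,(b-a)(c-a)(c-b)(d-b)(d-c).
$$
The coefficient of $(abcd)^2$ is $-1$, so the height is $1$.

Finally let $p=2$. Take an ordinary elliptic curve $E$ over $\FF_2$; its
endomorphism ring is $\ZZ[(1+\sqrt{-7})/2]$. The ring $\ZZ[\zeta_7]$ is free of
rank $3$ over this ring, so $G=\ZZ/7\ZZ$ acts on $A=E^3$ with isolated fixed
points. We can take the weights to be $1,2,4$ on $H^0(\Omega^1_A)$ and $3,5,6$
on $H^1(O_A)$. Hence $G$ fixes the volume form and has no invariants in
$H^1(O_A)$, $H^2(O_A)$ or $H^2(\Omega^1_A)$. The singularities of $A/G$ are of
type $\frac17(1,2,4)$ and have a projective crepant toric resolution
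$\pi:X\to A/G$. Then $X$ is a Calabi-Yau threefold. It has height $1$, because
$H^3(O_X)=H^3(O_A)$ and $A$ is ordinary.

The local toric residue sequence gives $R^2\pi_*\Omega^1_X=0$. Outside a finite
set, $R^1\pi_*\Omega^1_X$ vanishes and $\pi_*\Omega^1_X$ is the sheaf of
invariant forms. So $H^2(\Omega^1_X)$ is a quotient of $H^2(\Omega^1_A)^G=0$.
\end{proof}

We can now determine all pairs $(h,h^{1,n-1})$ with $h$ finite.

\begin{theorem}\label{th:main}
Let $p$ be any prime and let $m\geq0$ and $h\geq1$ be integers. There is a
Calabi-Yau variety over $\overline{\FF}_p$ of height $h$ with $h^{1,n-1}=m$ if
and only if $h\leq m+1$. It can be chosen projective and, if $(p,m)\neq(2,1)$,
of dimension $n\geq3$.
\end{theorem}

\begin{proof}
The necessity is the theorem of van der Geer and Katsura \cite[\S2]{GK}. For
$m=0$ the sufficiency is Proposition~\ref{prop:rigid}. For $(p,m)=(2,1)$ take
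ordinary and supersingular elliptic curves. In all other cases
Theorem~\ref{th:max} gives the height $m+1$, Proposition~\ref{prop:def} gives
the smaller heights, and Proposition~\ref{prop:hodge} gives $h^{1,n-1}=m$.
\end{proof}

\section{Questions}

Our method leaves two questions about the dimension unanswered.

For given $p$ and $m$, what is the least dimension of a Calabi-Yau variety with
$h^{1,n-1}=m$ and height $m+1$? For fixed odd $p$ our construction gives an
upper bound linear in $m$.

Is the bound attained in the classical families in small characteristic? For
instance, is there a smooth quintic threefold of height $102$ over
$\overline{\FF}_2$?

\end{document}
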